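\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bo}{\partial\Omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}

\title[Averaged sharp time reversal: a short proof]{Averaged sharp time reversal in a closed domain:\\ a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider thermo- and photoacoustic tomography with a variable speed in a domain with a reflecting boundary. Stefanov and Yang showed that the error operator of their averaged sharp time reversal has norm less than one, so that the source is given by a Neumann series. We give a short proof under the same geometric conditions and for the same observation time. It rests on an energy identity and a Rellich identity, and needs no analysis of reflected rays. The support of the source may reach the boundary, and the weight may be any positive integrable function.
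\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short proof of the theorem of Stefanov and Yang \cite[Theorem~3]{SY} on multiwave tomography in a closed domain $\Omega$. An initial pressure $f$ generates a wave satisfying the Neumann condition, and one wants to find $f$ from the boundary values of that wave for $0\le t\le T$. For waves in free space, Stefanov and Uhlmann \cite{SU} solved the problem by a Neumann series based on a sharp time reversal, which starts from the harmonic extension of the last measurement. In a closed domain no energy escapes, and that method fails. Holman and Kunyansky \cite{HK} cut the data off smoothly in time and obtained weak convergence as $T\to\infty$, under conditions on the spectrum. Stefanov and Yang averaged the sharp time reversal over its starting time. They proved that the resulting error operator $\K_0$ has norm less than one once $2T$ exceeds the length of the longest geodesic. The convergent schemes in \cite{AM,CO,NK,SY2} are built on different operators, and we know of no other proof of this theorem.

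The proof in \cite{SY} constructs parametrices for multiply reflected waves, composes the corresponding Fourier integral operators, and uses Egorov's theorem to find the principal symbol of the error as an alternating sum over the reflections. This bounds the essential spectrum of $\K_0^*\K_0$. Tataru's unique continuation theorem \cite{Ta} then excludes the eigenvalue $1$.

Our idea is to compare two waves instead. Let $u$ be the Neumann wave starting from $f$, and let $v$ be the Dirichlet wave starting from a second function $k$. If $f$ and $k$ have norm one, then $2-2(\K_0f,k)$ is the time average of the energy of $u-v$, see \eqref{id}. So we must show that $u$ and $v$ cannot stay close. On the boundary we have $\partial_\nu v=\partial_\nu(v-u)$, and a Rellich identity shows that $\partial_\nu v$ is small if $u-v$ is. By convexity, the same identity shows that $v$ is then small near the boundary, up to a lower order term. Every ray enters that region \emph{before} it reflects, so $v$ is small everywhere. Beyond standard facts on well-posedness and from functional analysis, the proof uses two textbook theorems, recalled in Section~\ref{sec_cl}. Neither of them involves a boundary. We use no lemma from \cite{SY}, nor Tataru's theorem, nor the observability theorem of Bardos, Lebeau and Rauch \cite{BLR}. On the other hand, we do not obtain the symbol of $\K_0$.

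Several ingredients are borrowed. The description of the error as a Dirichlet wave and the orthogonality of the harmonic extension come from \cite{SU,SY}. The multiplier method goes back to Rellich \cite{Re}; see \cite{Li} for its use in control theory and \cite{Yao} for a Riemannian version. The function $\varphi$ in Section~\ref{sec_mult} is a usual Carleman weight, compare \cite{SU2}. The closed graph argument and the reduction of uniqueness to an eigenfunction follow \cite{RT,BLR}. What we add is the comparison of $u$ and $v$ through \eqref{id} and \eqref{key}.

The main result is Theorem~\ref{thm}. It removes the assumption in \cite{SY} that $f$ is supported away from $\bo$. The statement in the arXiv version of \cite{SY} needs two corrections. It allows any bounded weight $\chi\ge0$ of integral one, although its proof takes $\chi$ smooth with support $[0,T]$. It also calls $\K_0$ compact, which is neither proved nor used there. Remark~\ref{rem1} gives counterexamples on both points. We therefore omit compactness and assume $\chi>0$ almost everywhere. The remaining weights with support $[0,T]$ are treated in Remark~\ref{rem2}.

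\section{Preliminaries}

\subsection{The model}
Let $\Omega\subset\R^n$ be a bounded domain with a smooth boundary, and let $P=-c^2\Delta_g$, where the metric $g$ and the speed $c>0$ are smooth on $\bar\Omega$. We extend them smoothly to $\R^n$, with $g$ Euclidean and $c=1$ near infinity. Gradients, Hessians, lengths, geodesics and the outer unit normal $\nu$ refer to the metric $c^{-2}g$. Integrals and divergences are taken with respect to $c^{-2}\dd\Vol_g$, so that $P=-\Div\nabla$. The boundary carries the measure for which the divergence theorem holds. Since all operators below are real, it is enough to consider real functions.

Let $T(\Omega)$ be the supremum of the lengths of the geodesics contained in $\bar\Omega$. We assume throughout that $\Omega$ is non-trapping, i.e., $T(\Omega)<\infty$; that it is strictly convex, i.e., $\bo$ has a positive definite second fundamental form; and that $T>T(\Omega)/2$. Set
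\[
M=(-T,T)\times\Omega,\qquad \Sigma=(-T,T)\times\bo.
\]
A \emph{ray} is a curve $t\mapsto(t,\gamma(t))$, where $\gamma$ is a unit speed geodesic in $\R^n$. Since $2T>T(\Omega)$,
\begin{equation}\label{exit}
\text{every ray meets $(-T,T)\times(\R^n\setminus\bar\Omega)$.}
\end{equation}

Let $P_N$ and $P_D$ be the Neumann and the Dirichlet realizations of $P$ in $L^2(\Omega)$. The functions
\[
u^f(t)=\cos\big(t\sqrt{P_N}\big)f,\qquad v^k(t)=\cos\big(t\sqrt{P_D}\big)k
\]
are even in $t$ and solve the wave equation $(\partial_t^2+P)z=0$ with the respective boundary conditions. Their Cauchy data at $t=0$ are $(f,0)$ and $(k,0)$. The measurement is
\[
\Lambda f=u^f|_{[0,T]\times\bo}.
\]

\subsection{Function spaces}
Let $H_D(\Omega)$ be $H_0^1(\Omega)$ with the inner product $(f,k)=\int_\Omega\nabla f\cdot\nabla k$ and the corresponding norm $\|\cdot\|$. For an open set $\Omega_0\subseteq\Omega$, let $H_D(\Omega_0)$ be the closure of $C_0^\infty(\Omega_0)$ in $H_D(\Omega)$, and let $\Pi_0$ be the orthogonal projection onto it. The energy form at time $t$ is
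\[
E_t(a,b)=\int_{\{t\}\times\Omega}\big(\partial_ta\,\partial_tb+\nabla a\cdot\nabla b\big),\qquad E_t(a)=E_t(a,a).
\]
It does not depend on $t$ if $a$ and $b$ are finite energy solutions which both satisfy the Dirichlet condition, or both the Neumann one. For $f,k\in H_D(\Omega)$ we have
\begin{equation}\label{cons}
E_t(u^f)=\|f\|^2,\qquad E_t(v^k)=\|k\|^2,\qquad \|v^k(t)\|_{L^2}\le\|k\|_{L^2}.
\end{equation}
The maps $f\mapsto u^f$ and $k\mapsto v^k$ are bounded from $H_D(\Omega)$ to $H^1(M)$. Functions in $C_0^\infty(\Omega)$ lie in the domains of all powers of $P_N$ and $P_D$, so they generate waves which are smooth up to the boundary.

\subsection{Two classical theorems}\label{sec_cl}
The first one is interior propagation of regularity \cite[Theorems~18.1.31 and 26.1.4]{Ho}. The second one is elliptic unique continuation \cite[Theorem~17.2.6]{Ho}.
\begin{itemize}
\item[(A)] Let $z$ be a distribution solving the wave equation in an open set $U\subset\R^{1+n}$, and let $p\in U$, $s\in\R$. Assume that every ray through $p$, followed forward or backward without leaving $U$, reaches a point near which $z$ is in $H^s$. Then $z$ is in $H^s$ near $p$.
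\item[(B)] If $k\in C^\infty(\R^n)$ solves $Pk=\lambda k$ and vanishes on a non-empty open set, then $k=0$.
\end{itemize}

\section{Stability and uniqueness for a pair of waves}

Our main lemma says that a Dirichlet wave is controlled, up to a lower order term, by its distance to any Neumann wave. We prove it in Section~\ref{sec_mult}, using only the preliminaries above.

\begin{lemma}\label{lem_main}
There is $C>0$ such that for all $f,k\in H_D(\Omega)$,
\begin{equation}\label{main}
\|k\|^2\le C\Big(\int_0^TE_t(u^f-v^k)\,\dd t+\|k\|_{L^2}^2\Big).
\end{equation}
\end{lemma}

It implies that no non-zero wave is of both types.

\begin{lemma}\label{lem_u}
If $k\in H_D(\Omega)$ and $u^k=v^k$ in $M$, then $k=0$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the space of such $k$. By \eqref{main}, $\|k\|\le C\|k\|_{L^2}$ on $\mathcal N$. Since $H_D(\Omega)$ embeds compactly in $L^2(\Omega)$, the space $\mathcal N$ has finite dimension.

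Let $k\in\mathcal N$, and let $z$ be the extension of $u^k=v^k$ by zero to $U=(-T,T)\times\R^n$. The Dirichlet condition gives $z\in H^1(U)$. The weak form of the Neumann problem gives $\int_M(\nabla z\cdot\nabla\psi-z_t\psi_t)=0$ for all $\psi\in C_0^\infty(U)$. Thus $z$ solves the wave equation in $U$, and it is smooth by \eqref{exit} and (A). So $k$, extended by zero, is smooth in $\R^n$. In particular, $k$ is in the domains of $P_N$ and $P_D$, and $Pk\in H_D(\Omega)$. Moreover, $u^{Pk}=-\partial_t^2z=v^{Pk}$ in $M$.

Therefore $P$ is a symmetric operator on $\mathcal N$. If $\mathcal N\ne\{0\}$, it has an eigenfunction there. The extension of that eigenfunction by zero is smooth, which contradicts (B).
\end{proof}

\section{Averaged time reversal}

We recall the construction in \cite{SY}. Given $h=\Lambda f$ with $f\in H_D(\Omega)$, and $0<\tau\le T$, let $\phi\in H^1(\Omega)$ solve $P\phi=0$, $\phi|_{\bo}=h(\tau)$. The sharp time reversal from time $\tau$ is $A(\tau)h=z(0)$, where
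\begin{equation}\label{TR}
\left\{
\begin{array}{rcll}
(\partial_t^2+P)z&=&0&\text{in $(0,\tau)\times\Omega$},\\
z&=&h&\text{on $(0,\tau)\times\bo$},\\
(z,z_t)|_{t=\tau}&=&(\phi,0).
\end{array}
\right.
\end{equation}
This problem has a unique finite energy solution, namely $z=u^f-w^\tau$. Here $w^\tau$ solves the wave equation with zero boundary values and with
\begin{equation}\label{w}
(w^\tau,\partial_tw^\tau)|_{t=\tau}=\big(u^f(\tau)-\phi,\,\partial_tu^f(\tau)\big)\in H_D(\Omega)\oplus L^2(\Omega).
\end{equation}
Hence $A(\tau)\Lambda f=f-w^\tau(0)$, which is a continuous function of $\tau\in[0,T]$ with values in $H_D(\Omega)$. For a weight $0\le\chi\in L^1(0,T)$ with $\int_0^T\chi=1$, the averaged time reversal and its error operator are
\[
\A_0h=\Pi_0\int_0^T\chi(\tau)A(\tau)h\,\dd\tau,\qquad
\K_0=\Id-\A_0\Lambda\quad\text{on $H_D(\Omega_0)$}.
\]

\begin{theorem}\label{thm}
Assume that $(\Omega,c^{-2}g)$ is strictly convex and non-trapping, that $T>T(\Omega)/2$, and that $\chi>0$ almost everywhere. Then for every open $\Omega_0\subseteq\Omega$,
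\[
\|\K_0\|_{\mathcal L(H_D(\Omega_0))}<1.
\]
Consequently, $\A_0\Lambda=\Id-\K_0$ is invertible, and every $f\in H_D(\Omega_0)$ is recovered from $h=\Lambda f$ by the exponentially convergent series
\[
f=\sum_{m=0}^\infty\K_0^m\A_0h.
\]
\end{theorem}

\begin{proof}
There are three steps.

(i) For all $f,k\in H_D(\Omega_0)$,
\begin{equation}\label{id}
\|f\|^2+\|k\|^2-2(\K_0f,k)=\int_0^T\chi(\tau)E_\tau(u^f-v^k)\,\dd\tau.
\end{equation}
Indeed, $w^\tau$ and $v^k$ both satisfy the Dirichlet condition, and $\partial_tv^k(0)=0$. Therefore
\[
(w^\tau(0),k)=E_0(w^\tau,v^k)=E_\tau(w^\tau,v^k)=E_\tau(u^f,v^k).
\]
The last equality follows from \eqref{w}, since $P\phi=0$ and $v^k(\tau)\in H_D(\Omega)$ give $\int_\Omega\nabla\phi\cdot\nabla v^k(\tau)=0$. Averaging, and using $\Pi_0k=k$, we get $(\K_0f,k)=\int_0^T\chi(\tau)E_\tau(u^f,v^k)\,\dd\tau$. Together with \eqref{cons}, this is \eqref{id}. Taking $f$ and $k$ of norm one, we see that $\|\K_0\|\le1$.

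(ii) Suppose that $\|\K_0\|=1$. Choose $f_j,k_j\in C_0^\infty(\Omega_0)$ of norm one with $(\K_0f_j,k_j)\to1$, and set $e_j(t)=E_t(u^{f_j}-v^{k_j})$. Then $0\le e_j\le4$, and $\int_0^T\chi e_j\to0$ by \eqref{id}. For every $\eta>0$,
\[
\int_0^Te_j\le\frac1\eta\int_0^T\chi e_j+4\,\big|\{\chi<\eta\}\big|.
\]
Letting $j\to\infty$ and then $\eta\to0$, we obtain
\begin{equation}\label{ej}
\int_0^Te_j(t)\,\dd t\to0.
\end{equation}

(iii) Along a subsequence, $f_j\to f$ and $k_j\to k$ weakly in $H_D(\Omega)$ and strongly in $L^2(\Omega)$. By \eqref{ej} and Lemma~\ref{lem_main}, $1\le C\|k\|_{L^2}^2$, so $k\ne0$. On the other hand, $u^{f_j}-v^{k_j}\to u^f-v^k$ weakly in $H^1(M)$. By \eqref{ej} and evenness in $t$, all first derivatives of the limit vanish, so it is constant in $M$. The constant is zero because it equals $f-k\in H_D(\Omega)$. Thus $f=k$ and $u^k=v^k$ in $M$, which contradicts Lemma~\ref{lem_u}.

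Hence $\|\K_0\|<1$, and the series follows from $(\Id-\K_0)f=\A_0h$.
\end{proof}

\section{Multipliers and proof of the main lemma}\label{sec_mult}

Let $\langle\cdot,\cdot\rangle$ be the Lorentzian metric $-\dd t^2+c^{-2}g$, and let $D$ denote both its gradient and its covariant derivative. Then $Da=-a_t\partial_t+\nabla a$ and $\langle Da,Da\rangle=|\nabla a|^2-a_t^2$. With the divergence taken with respect to $c^{-2}\dd\Vol_g\,\dd t$, the wave equation reads $\Div Da=0$. We need the following bilinear form of the Rellich identity.

\begin{lemma}\label{lem_R}
Let $a,v\in C^\infty(\bar M)$ solve the wave equation, with $v=0$ on $\Sigma$. Let $X$ be a smooth vector field on $\bar M$ vanishing for $t=\pm T$. Then
\begin{equation}\label{Rel}
\int_\Sigma(Xa)\,\partial_\nu v=\int_M\Big(\langle D_{Da}X,Dv\rangle+\langle D_{Dv}X,Da\rangle-(\Div X)\langle Da,Dv\rangle\Big).
\end{equation}
\end{lemma}

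\begin{proof}
Let $J=(Xa)Dv+(Xv)Da-\langle Da,Dv\rangle X$. Since $\Div Dv=0$,
\[
\Div\big((Xa)Dv\big)=\langle D_{Dv}X,Da\rangle+D^2a(X,Dv),
\]
and the same holds with $a$ and $v$ interchanged. The two Hessian terms add up to $X\langle Da,Dv\rangle$, so $\Div J$ is the integrand on the right of \eqref{Rel}. On $\Sigma$ we have $Dv=(\partial_\nu v)\nu$. Hence the normal components of the last two terms of $J$ cancel, and $\langle J,\nu\rangle=(Xa)\partial_\nu v$. Now apply the divergence theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_main}]
By density, we may take $f,k\in C_0^\infty(\Omega)$. Then $u=u^f$ and $v=v^k$ are smooth. Write the right-hand side of \eqref{main} as $CR^2$ with $R\ge0$. We have to show that $\|k\|\le CR$, where from now on $C$ denotes various constants independent of $f$ and $k$.

(i) \emph{The multipliers.} Let $r=\dist(\cdot,\bo)$. At a point of $\bo$, the Hessian of $r^2-r$ is the direct sum of $2\,\dd r\otimes\dd r$ and the second fundamental form, so it is positive definite. Choose $\rho\in C^\infty(\bar\Omega)$ negative in $\Omega$ and equal to a large multiple of $r^2-r$ near $\bo$. For a small enough $\delta\in(0,1/2]$ we then have
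\begin{equation}\label{conv}
\Hess\rho(\xi,\xi)\ge2|\xi|^2\quad\text{wherever $\rho\ge-\delta T^2$}.
\end{equation}
Let $F(s)=e^{-1/s}$ for $s>0$ and $F(s)=0$ for $s\le0$. Set
\[
\varphi=\rho+\delta(T^2-t^2),\qquad\beta=F(\varphi).
\]
The function $\beta\ge0$ is positive on $\Sigma$ and vanishes with all its derivatives for $t=\pm T$, and \eqref{conv} applies on its support. We use the two vector fields
\[
X=\beta D\varphi=\beta\,(\nabla\rho+2\delta t\,\partial_t),\qquad Y=\beta\nabla\rho.
\]
On $\Sigma$ we have $v_t=0$. We also have $Yu=0$ there, because $Y$ is normal. Therefore,
\begin{equation}\label{key}
Xv=Y(v-u)\quad\text{on $\Sigma$}.
\end{equation}

(ii) \emph{The energy near the boundary.} Apply \eqref{Rel} to the field $Y$, with $a=v-u$. Its right-hand side is bilinear in the first derivatives of $v-u$ and of $v$, with bounded coefficients. By \eqref{key}, the Cauchy--Schwarz inequality, \eqref{cons} and evenness in $t$,
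\begin{equation}\label{up}
\int_\Sigma(Xv)\,\partial_\nu v\le CR\,\|k\|.
\end{equation}

Next apply \eqref{Rel} to the field $X$, with $a=v$. Since $F'\ge0$ and $\delta\le1/2$, \eqref{conv} gives
\[
\begin{split}
2\langle D_{Dv}X,Dv\rangle
&=2F'(\varphi)\langle D\varphi,Dv\rangle^2+2\beta\big(\Hess\rho(\nabla v,\nabla v)-2\delta v_t^2\big)\\
&\ge\beta\big(4|\nabla v|^2-2v_t^2\big)
=\beta\big(v_t^2+|\nabla v|^2\big)+3\beta\langle Dv,Dv\rangle.
\end{split}
\]
Thus, with $q=\Div X-3\beta$,
\[
\int_M\beta\big(v_t^2+|\nabla v|^2\big)\le\int_\Sigma(Xv)\,\partial_\nu v+\int_Mq\,\langle Dv,Dv\rangle.
\]
The field $qv\,Dv$ vanishes on $\partial M$, so the last integral equals $-\int_Mv\langle Dq,Dv\rangle$. By \eqref{cons}, this is at most $C\|k\|_{L^2}\|k\|$. Using \eqref{up}, we conclude that
\begin{equation}\label{near}
\int_M\beta\big(v_t^2+|\nabla v|^2\big)\le CR\,\|k\|.
\end{equation}

(iii) \emph{The energy in the interior.} Let $V=M\cap\{\beta>0\}$. Let $\mathcal Z$ be the Hilbert space of all $z\in L^2(M)$ which solve the wave equation in $M$, belong to $H^1_{\rm loc}(V)$, and satisfy
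\[
\|z\|_{\mathcal Z}^2:=\int_Mz^2+\int_V\beta\big(z_t^2+|\nabla z|^2\big)<\infty.
\]
No boundary condition is imposed. By \eqref{exit}, a ray through a point of $M$ reaches $\Sigma$ in at least one time direction. Just before it first does so, it lies in $V$. So (A) shows that every $z\in\mathcal Z$ is in $H^1_{\rm loc}(M)$. Since $\beta$ has a positive lower bound near $[-T/2,T/2]\times\bo$, it follows that $z\in H^1(M')$, where $M'=(-T/2,T/2)\times\Omega$.

The restriction map $\mathcal Z\to H^1(M')$ has a closed graph, because it is continuous into $L^2(M')$. Hence it is bounded. Applying it to $v$, and using \eqref{cons}, \eqref{near} and the Poincar\'e inequality, we get
\[
T\|k\|^2\le\|v\|_{H^1(M')}^2\le C\|v\|_{\mathcal Z}^2\le C\|k\|_{L^2}^2+CR\,\|k\|\le CR\,\|k\|.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm}.

\section{Remarks on the statement}

\begin{remark}\label{rem1}
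Some positivity of $\chi$ is necessary, and $\K_0$ need not be compact. Let $\Omega_0\Subset\Omega$ and $r_0=\dist(\Omega_0,\bo)$. By finite speed of propagation, $u^f=v^f$ for $|t|\le r_0$ when $f\in H_D(\Omega_0)$. Step (i) of the proof of Theorem~\ref{thm} is valid for every weight $\chi\ge0$ of integral one. With $k=f$ it gives
\[
(\K_0f,f)\ge\Big(1-2\int_{r_0}^T\chi\Big)\|f\|^2.
\]
If $\chi$ is supported in $[0,r_0]$, this and $\|\K_0\|\le1$ force $\K_0=\Id$.

Now let $P=-\Delta$, let $\Omega$ and $\Omega_0$ be concentric balls of radii $1$ and $1/4$, and take $T=5/4$ and the constant weight $\chi=4/5$. All the assumptions of the theorem hold, and $(\K_0f,f)\ge\|f\|^2/5$ on an infinite dimensional space. So $\K_0$ is not compact. Stefanov and Yang themselves note the lack of compactness in \cite[Section~6]{SY2}.
\end{remark}

\begin{remark}\label{rem2}
A weight with support $[0,T]$ may still vanish on a set of positive measure. If $\Omega_0\Subset\Omega$, as in \cite{SY}, the theorem holds for such weights too. Only \eqref{ej} needs a new proof. For this we use the known continuity of the measurement,
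\[
\|\partial_t\Lambda f\|_{L^2((0,T)\times\bo)}\le C\|f\|,\qquad f\in H_D(\Omega_0),
\]
which holds for strictly convex $\Omega$ and $\Omega_0\Subset\Omega$; see \cite[Section~2]{SY2} and \cite[Section~2]{CO}. Lemma~\ref{lem_R} on the time interval $(-2T,2T)$, with $a=v=v^k$ and $X=(4T^2-t^2)\nabla\rho$, gives $\|\partial_\nu v^k\|_{L^2(\Sigma)}\le C\|k\|$ for $k\in C_0^\infty(\Omega)$. By Green's formula,
\[
e_j'(t)=-2\int_{\bo}\partial_tu^{f_j}\,\partial_\nu v^{k_j},\qquad\text{so}\qquad\int_0^T|e_j'|\le C.
\]
Divide $[0,T]$ into $N$ equal intervals $I$. Each has $\int_I\chi>0$, so $\int_0^T\chi e_j\to0$ implies $\min_Ie_j\to0$. On $I$ we have $e_j\le\min_Ie_j+\int_I|e_j'|$. Hence $\limsup_j\int_0^Te_j\le CT/N$ for every $N$, which proves \eqref{ej}.
\end{remark}

\end{document}
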